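\documentclass[11pt]{article}

\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\numberwithin{equation}{section}

\newcommand{\calF}{\mathcal F}
\newcommand{\calS}{\mathcal S}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{A short proof that intersecting families of sets are usually trivial}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A family of $k$-subsets of $[n]$ is intersecting if every two of its members meet, and trivial if some element lies in all of them. Yang recently proved that almost all intersecting families are trivial when $n\ge 2k+3$ and $k\to\infty$. We give a short proof that treats this whole range at once. The only outside result it uses is the classical description of the eigenvalues of the Kneser and Johnson graphs. One further estimate also recovers the case $n=2k+2$, due to Li.
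\end{abstract}

\section{Introduction}

Let $[n]=\{1,\ldots,n\}$. A family $\calF\subseteq\binom{[n]}k$ is \emph{intersecting} if no two of its members are disjoint. The $k$-sets through a given element form a \emph{full star}, and the subfamilies of full stars are the \emph{trivial} intersecting families. By the Erd\H{o}s--Ko--Rado theorem~\cite{EKR}, no intersecting family is larger than a full star when $n\ge2k$. The counting version of this theorem asks whether the trivial families also account for almost all intersecting families.

Write $I(n,k)$ for the number of intersecting families in $\binom{[n]}k$, and $I(n,k,\ge1)$ for the number of non-trivial ones. Balogh, Das, Delcourt, Liu, and Sharifzadeh~\cite{BDDLS} showed that almost all intersecting families are trivial for $n\ge3k+8\ln k$. Frankl and Kupavskii~\cite{FK} and, independently, Balogh, Das, Liu, Sharifzadeh, and Tran~\cite{BDLST} lowered the bound to $2k+O(\sqrt{k\ln k})$. Balogh, Garcia, Li, and Wagner~\cite{BGLW} reached $2k+100\ln k$ and conjectured that $n\ge2k+2$ is enough. Yang then proved the conjecture for all but one value of $n$.

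\begin{theorem}[Yang~\cite{Yang}]\label{thm:main}
If $k\to\infty$ and $n\ge2k+3$, then
\[
I(n,k,\ge1)=o\Bigl(2^{\binom{n-1}{k-1}}\Bigr)
\quad\text{and}\quad
I(n,k)=(n+o(1))2^{\binom{n-1}{k-1}}.
\]
\end{theorem}

Li~\cite{Li} settled the last case $n=2k+2$. She also determined the typical structure for $n=2k+1$, where most intersecting families are non-trivial.

The proofs in~\cite{BGLW,Yang,Li} have two stages. The first discards the families far from every star. It uses the removal lemma of Das and Tran~\cite{DT}, which rests on Filmus's Friedgut--Kalai--Naor theorem for the slice~\cite{Filmus}. The second counts the families near a fixed star by splitting them into $2$-linked components, and uses the Kruskal--Katona theorem, Sapozhenko's container lemma~\cite{Sap}, and a reconstruction argument. In addition, Yang's proof takes the range $n\ge2k+100\ln k$ from~\cite{BGLW}.

We give a proof of Theorem~\ref{thm:main} that needs none of these results and does not distinguish near families from far ones. To each non-trivial family we attach an integer $t\ge1$, a greedy measure of its distance from the stars. We then place the family in a container whose description length and whose deficit in size, compared with a full star, are both proportional to $t$. For $n\ge2k+3$ the deficit is the larger of the two. The deficit comes from a stability inequality, which we prove directly by comparing the Kneser graph with the Johnson graph.

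Several ingredients have earlier sources. The first step of the container construction is a greedy approximation in the style of Sapozhenko~\cite{Sap}. The remaining steps are a form of the Kleitman--Winston algorithm~\cite{KW}, with the usual geometric decay (see~\cite{Samotij}); that algorithm was applied to Kneser graphs in~\cite{BDDLS,Yang}. The stability inequality is a version of the Das--Tran lemma, weaker by a factor of order $n-2k$. Devlin and Kahn~\cite{DK} had already used edge boundaries in Johnson graphs to count disjoint pairs near a star.

\section{Preliminaries}

\subsection{Notation}

Throughout, $k\ge2$, $n\ge2k+1$, and $\log$ is the binary logarithm. Put
\[
V=\binom{[n]}k,\qquad M=\binom{n-1}{k-1},\qquad d=\binom{n-k-1}{k-1},\qquad r=\frac nk,
\]
so that $|V|=rM>2M$. The full star with center $x$ is $\calS_x=\{F\in V:x\in F\}$.

The \emph{Kneser graph} $G$ on $V$ joins disjoint sets, so its independent sets are the intersecting families. It is regular of degree $\binom{n-k}k=(r-1)d$, and every vertex outside $\calS_x$ has exactly $d$ neighbors in $\calS_x$. We write $N(v)$ for the neighborhood of $v$ in $G$, and $e(C)$ for the number of edges of $G[C]$. The \emph{Johnson graph} on $V$ joins sets that share exactly $k-1$ elements. Unless it is named, all graph terms refer to $G$.

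The space $\mathbb R^V$ carries the standard inner product, and $\one_C$ is the indicator vector of $C\subseteq V$.

\subsection{Tools}

We quote one classical result; see also Godsil and Meagher~\cite[Chapter~6]{GM}.

\begin{theorem}[Delsarte~\cite{Delsarte}, Lov\'asz~\cite{Lovasz}]\label{thm:spectrum}
There is an orthogonal decomposition $\mathbb R^V=E_0\oplus\cdots\oplus E_k$ with the following properties for $0\le j\le k$.
\begin{enumerate}
\item[(i)] The space $E_0\oplus\cdots\oplus E_j$ is spanned by the indicator vectors of the families $\{F\in V:B\subseteq F\}$ with $B\in\binom{[n]}j$.
\item[(ii)] The adjacency matrix of $G$ acts on $E_j$ as the scalar $\lambda_j=(-1)^j\binom{n-k-j}{k-j}$.
\item[(iii)] The Laplacian of the Johnson graph acts on $E_j$ as the scalar $j(n+1-j)$.
\end{enumerate}
\end{theorem}

For $C\subseteq V$, let $w_j=w_j(C)$ be the squared norm of the projection of $\one_C$ onto $E_j$, and set
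\[
\sigma(C)=M-|C|+\frac{2e(C)}d.
\]
The next lemma is the computation behind Hoffman's bound with the error terms kept, as in~\cite{Friedgut,DT}.

\begin{lemma}\label{lem:hoffman}
Every $C\subseteq V$ satisfies
\[
\sigma(C)\ge\frac{(|C|-M)^2}{M}+\frac1{2k}\sum_{j\ge2}jw_j .
\]
\end{lemma}

\begin{proof}
We have $|C|=\sum_jw_j$, $2e(C)=\sum_j\lambda_jw_j$, and $w_0=|C|^2/(rM)$. Since $\lambda_0=(r-1)d$ and $\lambda_1=-d$,
\[
\sigma(C)=M-2|C|+\sum_{j\ge0}\Bigl(1+\frac{\lambda_j}d\Bigr)w_j
=\frac{(|C|-M)^2}M+\sum_{j\ge2}\Bigl(1+\frac{\lambda_j}d\Bigr)w_j .
\]
For $j\ge2$,
\[
\frac{|\lambda_j|}d=\prod_{i=1}^{j-1}\frac{k-i}{n-k-i}\le\prod_{i=1}^{j-1}\frac{k-i}{k+1-i}=1-\frac{j-1}k\le1-\frac j{2k}.\qedhere
\]
\end{proof}

\section{Stability of full stars}

The following theorem says that a set of about $M$ vertices spanning few edges is close to a full star. The proof finds two elements $x,y$ such that $C$ contains almost all of $\calS_x\setminus\calS_y$ and almost none of $\calS_y\setminus\calS_x$. Inequality~\eqref{eq:l1} below is the slice form of the familiar fact that influences bound the linear Fourier coefficients of a Boolean function (see~\cite{ODonnell}).

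\begin{theorem}\label{thm:stability}
For every $C\subseteq V$ there is an $x\in[n]$ such that
\[
|C\mathbin\triangle\calS_x|\le13n\Bigl(M-|C|+\frac{3e(C)}d\Bigr).
\]
\end{theorem}

\begin{proof}
Write $\sigma=\sigma(C)$, which is non-negative by Lemma~\ref{lem:hoffman}. If $\bigl||C|-M\bigr|>M/2$, the same lemma gives $|C|+M\le5\bigl||C|-M\bigr|\le10\sigma$, and any $x$ will do. So assume that $M/2\le|C|\le3M/2$. Then
\begin{equation}\label{eq:variance}
\sum_{j\ge1}w_j\ge|C|-\frac{|C|^2}{2M}\ge\frac{3M}8 .
\end{equation}

Let $c_a=|C\cap\calS_a|$ for $a\in[n]$, and let $m=\binom{n-2}{k-1}$, so that $|\calS_a\setminus\calS_b|=m$ for $a\ne b$. The projection of $\one_C$ onto $E_1$ has the form $f=\sum_a\alpha_a\one_{\calS_a}$, where $\sum_a\alpha_a=0$ because $f$ is orthogonal to the constants. Hence $\langle f,\one_{\calS_a}\rangle=m\alpha_a$ and $w_1=m\sum_a\alpha_a^2$. As $\one_{\calS_a}-\one_{\calS_b}\in E_1$, we also have $c_a-c_b=m(\alpha_a-\alpha_b)$. Therefore
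\begin{equation}\label{eq:l2}
\sum_{a<b}(c_a-c_b)^2=m^2n\sum_a\alpha_a^2=nmw_1 .
\end{equation}

The edges of the Johnson graph that exchange $a$ and $b$ form a perfect matching between $\calS_a\setminus\calS_b$ and $\calS_b\setminus\calS_a$. At least $|c_a-c_b|$ of them have exactly one end in $C$. The total number of Johnson edges with exactly one end in $C$ is the Laplacian quadratic form evaluated at $\one_C$. Thus
\begin{equation}\label{eq:l1}
\sum_{a<b}|c_a-c_b|\le\sum_{j\ge1}j(n+1-j)w_j\le n\sum_{j\ge1}jw_j .
\end{equation}

Choose $x\ne y$ with $c_x$ largest and $c_y$ smallest. Comparing \eqref{eq:l2} with \eqref{eq:l1} gives $mw_1\le(c_x-c_y)\sum_{j\ge1}jw_j$. Put $P=\calS_x\setminus\calS_y$ and $Q=\calS_y\setminus\calS_x$. By Lemma~\ref{lem:hoffman}, \eqref{eq:variance}, and $m\le M$,
\begin{equation}\label{eq:PQ}
|P\setminus C|+|Q\cap C|=m-(c_x-c_y)\le m\,\frac{\sum_{j\ge2}jw_j}{\sum_{j\ge1}jw_j}\le M\,\frac{2k\sigma}{3M/8}\le6k\sigma .
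\end{equation}

Next let $Z=V\setminus(\calS_x\cup\calS_y)$. In $G$, each vertex of $Z$ has
\[
d'=\binom{n-k-2}{k-1}=\frac{n-2k}{n-k-1}\,d\ge\frac dk
\]
neighbors in $P$, and each vertex of $P$ has $\binom{n-k-1}k\le rd'$ neighbors in $Z$. Counting the edges between $Z\cap C$ and $P$, we get $d'|Z\cap C|\le e(C)+rd'|P\setminus C|$. With \eqref{eq:PQ}, this yields
\[
|C\setminus\calS_x|=|Q\cap C|+|Z\cap C|\le6n\sigma+\frac{k\,e(C)}d .
\]
Since $M-|C|\le\sigma$, we conclude that
\[
|C\mathbin\triangle\calS_x|=2|C\setminus\calS_x|+M-|C|\le13n\Bigl(\sigma+\frac{e(C)}d\Bigr).\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We deduce the main theorem from the following container statement, which is proved in Section~\ref{sec:containers}.

\begin{theorem}\label{thm:containers}
Let $k\ge7$. There are collections $\mathfrak C_1,\mathfrak C_2,\ldots$ of subsets of $V$ such that every non-trivial intersecting family is contained in a member of some $\mathfrak C_t$, and, for all $t\ge1$,
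\[
|\mathfrak C_t|\le2^{20trn\log n}
\quad\text{and}\quad
|C|\le M-\frac{td}{52n}\ \text{ for every }C\in\mathfrak C_t .
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main} using Theorem~\ref{thm:containers}]
If $n=2k+3$, then $d=\binom{k+2}3=\Omega(n^3)$ and $r\le3$. If $n\ge2k+4$ and $k\ge5$, then $d\ge\binom{n-k-1}4=\Omega(n^4)$ and $r\le n$. So $rn\log n=o(d/n)$ as $k\to\infty$, uniformly in $n\ge2k+3$. For large $k$, it follows that
\begin{equation}\label{eq:sum}
I(n,k,\ge1)\le\sum_{t\ge1}|\mathfrak C_t|\,2^{M-td/(52n)}\le\sum_{t\ge1}2^{M-td/(53n)}=o(2^M).
\end{equation}

Each full star has $2^M$ subfamilies, and two full stars have $2^{M-m}$ subfamilies in common, where $m=\binom{n-2}{k-1}\ge n-2$. The number of trivial families therefore lies between $n2^M-\binom n22^{M-m}$ and $n2^M$. Hence $I(n,k)=(n+o(1))2^M$.
\end{proof}

\section{Proof of Theorem~\ref{thm:containers}}\label{sec:containers}

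Fix a non-trivial intersecting family $\calF$. For $x\in[n]$, call $v_1,\ldots,v_\ell\in\calF\setminus\calS_x$ an \emph{$x$-sequence} if each $v_i$ has at least $d/2$ neighbors in $\calS_x$ that are adjacent to none of $v_1,\ldots,v_{i-1}$. Let $t_x$ be the greatest length of an $x$-sequence, and put
\[
t=\min_{x\in[n]}t_x .
\]
Any single member of $\calF\setminus\calS_x$ is an $x$-sequence, so $t\ge1$. Fix an $x$ with $t_x=t$, and let $T$ be the set of terms of an $x$-sequence of length $t$.

\begin{claim}\label{claim:start}
There is a set $U$, determined by $x$ and $T$, such that $\calF\subseteq\calS_x\cup U$ and $|U|\le2(r-1)td$.
\end{claim}

\begin{proof}
Let $W$ be the set of vertices of $\calS_x$ with a neighbor in $T$, and let $U$ be the set of vertices with more than $d/2$ neighbors in $W$. A member of $\calF$ outside $\calS_x\cup U$ would extend the sequence, so there is none. Since $|W|\le td$, counting the edges between $U$ and $W$ gives $|U|\,d/2\le td\cdot(r-1)d$.
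\end{proof}

Set $C_0=\calS_x\cup U$, and for $C\subseteq V$ define
\[
\Phi(C)=|C|-M+\frac{td}{26n}.
\]
By Claim~\ref{claim:start}, $\Phi(C_0)\le2rtd$. The next claim shows that large degrees are available as long as $\Phi$ is large.

\begin{claim}\label{claim:degree}
If $\calF\subseteq C\subseteq C_0$ and all degrees in $G[C]$ are at most $\Delta$, then $\Phi(C)\le6rt\Delta$.
\end{claim}

\begin{proof}
Let $y\in[n]$. A $y$-sequence of length $t$ provides $t$ pairwise disjoint subsets of $\calS_y$, each consisting of at least $d/2$ neighbors of one vertex of $C$. Each of these subsets has at most $\Delta$ vertices in $C$. Thus
\begin{equation}\label{eq:far}
|C\mathbin\triangle\calS_y|\ge t(d/2-\Delta)\qquad\text{for every }y\in[n],
\end{equation}
and Theorem~\ref{thm:stability} gives
\begin{equation}\label{eq:deficit}
M-|C|+\frac{3e(C)}d\ge\frac{t(d/2-\Delta)}{13n}.
\end{equation}
Every edge of $G[C]$ meets $U$, so $e(C)\le\Delta|U|\le2(r-1)td\Delta$. Substituting this in \eqref{eq:deficit}, we obtain $\Phi(C)\le6(r-1)t\Delta+t\Delta/(13n)\le6rt\Delta$.
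\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:containers}]
We shrink $C_0$ in $s=\lceil18rt\log n\rceil$ rounds. Given $C_i\supseteq\calF$, choose $u_i\in\calF$ for which $\Delta_i=|N(u_i)\cap C_i|$ is as large as possible, and let
\[
C_{i+1}=\{v\in C_i\setminus N(u_i):|N(v)\cap C_i|\le\Delta_i\}.
\]
Then $\calF\subseteq C_{i+1}$, by the independence of $\calF$ and the choice of $u_i$. At least $\Delta_i$ vertices have been removed, and all degrees in $G[C_{i+1}]$ are at most $\Delta_i$. By Claim~\ref{claim:degree},
\[
\Phi(C_{i+1})\le6rt\Delta_i\le6rt\bigl(\Phi(C_i)-\Phi(C_{i+1})\bigr),
\]
that is, $\Phi(C_{i+1})\le\bigl(1+\frac1{6rt}\bigr)^{-1}\Phi(C_i)$. Since $\bigl(1+\frac1{6rt}\bigr)^{6rt}\ge2$ and $kn\ge105$,
\begin{equation}\label{eq:end}
\Phi(C_s)\le\frac{2rtd}{n^3}\le\frac{td}{52n}.
\end{equation}
Hence $|C_s|\le M-td/(52n)$.

Let $\mathfrak C_t$ consist of the sets $C_s$ obtained from all non-trivial intersecting families with this value of $t$. The set $C_0$ is determined by $x$ and $T$, and $C_{i+1}$ is determined by $C_i$ and $u_i$. As $|V|\le2^n$, we get $|\mathfrak C_t|\le n|V|^{t+s}\le2^{20trn\log n}$.
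\end{proof}

\section{Concluding Remarks}

The proof of Theorem~\ref{thm:main} is now complete. For $n=2k+2$ we have $d=\Theta(n^2)$, and the estimate \eqref{eq:sum} fails. However, the same containers still work if they are counted with more care. For large $t$ they have shorter descriptions than we allowed, and for small $t$ they have a larger deficit. The second effect is analogous to the logarithmic factor in the stability bound of Devlin and Kahn~\cite{DK}, and here an elementary estimate is enough.

\begin{theorem}[Li~\cite{Li}]
The conclusions of Theorem~\ref{thm:main} also hold for $n=2k+2$.
\end{theorem}

\begin{proof}
Keep the notation of Section~\ref{sec:containers}. Let $h=h(t)$ be the least positive integer with $|V|<td\,n^{2h+2}$. If $h\ge2$, then $td\,n^{2h}\le|V|\le n^k$; in particular, $h\le k$.

We first show that the right-hand side of \eqref{eq:deficit} can be multiplied by $h$. Let $\calS_y$ be the star given by Theorem~\ref{thm:stability} for $C$, and put $a=|C\mathbin\triangle\calS_y|$. If $h=1$ or $a\ge htd/2$, this follows from that theorem and \eqref{eq:far}. Otherwise $h\ge2$ and $a<n^htd/2\le|V|/(2n^h)$. The orthogonal projection $\Pi$ onto $E_0\oplus\cdots\oplus E_h$ has trace at most $n^h$ and commutes with the permutations of $[n]$, by Theorem~\ref{thm:spectrum}(i). It is positive semidefinite with constant diagonal, so its entries have absolute value at most $n^h/|V|$. The vector $g=\one_C-\one_{\calS_y}$ therefore satisfies
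\[
\|g\|^2=a\qquad\text{and}\qquad\|\Pi g\|^2=\langle g,\Pi g\rangle\le\frac{a^2n^h}{|V|}\le\frac a2 .
\]
Since $\one_{\calS_y}\in E_0\oplus E_1$, we get $\sum_{j>h}w_j(C)\ge a/2$. Lemma~\ref{lem:hoffman} now gives $\sigma(C)\ge ha/(4k)$, and the assertion follows from \eqref{eq:far}.

Redefine $\Phi(C)=|C|-M+htd/(26n)$. As $h\le k$, the bound $\Phi(C_0)\le2rtd$ and Claim~\ref{claim:degree} remain valid, and hence so does \eqref{eq:end}. Thus $|C_s|\le M-htd/(52n)$.

Now break ties in the choice of $u_i$ by a fixed order on $V$. The rounds are unchanged if $\calF$ is replaced by the set $\{u_0,\ldots,u_{s-1}\}$, so this set, together with $x$ and $T$, determines $C_s$. We have $t\le2M/d$ and $r\le3$, so $t\le s\le|V|$ for large $k$. Using $|V|/t<n^{2h+4}$, we obtain
\[
|\mathfrak C_t|\le n\binom{|V|}t\sum_{j\le s}\binom{|V|}j\le n\Bigl(\frac{e|V|}t\Bigr)^{t+s}=2^{O(ht\log^2n)}.
\]
Since $\log^2n=o(d/n)$, the members of $\mathfrak C_t$ contain at most $2^{M-htd/(53n)}$ families in total when $k$ is large. We finish by summing over $t$ and counting the trivial families as in Section~\ref{sec:main}.
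\end{proof}

\end{document}
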